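\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{abstract}
Let $D$ be a bounded region in a real $2$-plane $P\subset\C^n$. E.~Goldstein proved that the infimum of the areas of isotropic surfaces spanning $D$ is a constant multiple $\lambda_P^n\Area(D)$ of its area, and he bounded the constant from both sides. We give a short, self-contained proof of his theorem. The bound $\lambda_\C^n\ge2$ comes from Bessel's inequality, and $\lambda_\C^2\ge3$ from two integrals over $[0,1]$. A single linear map reduces the upper bound for an arbitrary plane to the complex case.
\end{abstract}
\title[A short proof of area comparison]{A short proof of the area comparison theorem for isotropic surfaces}
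\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The subject of this paper is the area needed to span a planar curve in $\C^n$ by an isotropic surface, that is, one along which the symplectic form vanishes. D.~Allcock \cite{All} showed that a loop of zero symplectic area bounds an isotropic disk with area at most quadratic in the length of the loop. W.~Qiu \cite{Qiu} obtained such a bound for all loops by admitting non-orientable surfaces; see also \cite[Lemma 7.7]{ScW}. Building on this work, E.~Goldstein \cite{Gol} proved the following theorem.

\begin{thm}\label{main}
Let $n\ge2$ and let $P\subset\C^n$ be a real $2$-plane. For a bounded region $D\subset P$ with piecewise smooth boundary, write $I(D)$ for the infimum of the areas of piecewise smooth isotropic surfaces in $\C^n$ with boundary $\partial D$.
\begin{enumerate}
\item[(a)] There is a constant $\lambda_P^n$ such that $I(D)=\lambda_P^n\Area(D)$ for every $D$.
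\item[(b)] The unit circle of a complex line $\C\subset\C^n$ bounds an explicit embedded, Hamiltonian stationary, isotropic M\"obius band of area $\frac{3\pi^2}{2\sqrt2}$.
\item[(c)] $\lambda_P^n<\frac{3\pi}{2\sqrt2}$ whenever $P$ is not a complex line.
\item[(d)] $\lambda_\C^n\ge2$ and $\lambda_\C^2\ge3$.
\end{enumerate}
\end{thm}

The only earlier proof we know is that of \cite{Gol}. There (d) rests on R.~Howard's kinematic formula \cite{How}, a Crofton formula for complex hyperplanes derived from it, a comparison of $\mathbb{R}P^2$ with $\C P^1$ in $\C P^n$, and a fibration of the space of affine lines. We replace all four by a pointwise computation of the Jacobian of a projection. In (a), an explicit filling of planar loops takes the place of Qiu's theorem. In (b), stationarity is read off from a linear differential equation. In (c), the parallelogram law replaces the construction and estimation of a separate band for each plane, and it also gives $\lambda_P^n\le\lambda_\C^n$.

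Our proof of Theorem \ref{main} relies on no result of these papers, but it borrows several of their ideas. The homotopy (\ref{hom}) is Allcock's, and Lemma \ref{fill} is a special case of Qiu's theorem. From \cite{Gol} we keep the grid and complement argument for (a), and the M\"obius band, which is modelled there on \cite{All,Qiu}. We also keep two observations from \cite[Section 6.2]{Gol}: the projection of a spanning surface covers that of $D$, and a Lagrangian surface in $\C^2$ projects to perpendicular complex lines with equal areas, counting multiplicity. Averaging the areas of projections goes back to Cauchy.

Section \ref{const} proves (a), section \ref{upper} proves (b) and (c), and section \ref{lower} proves (d).

\section{The constant $\lambda_P^n$}\label{const}
We write
\[\langle X,Y\rangle=\sum\overline{X_j}\,Y_j=X\cdot Y+i\,\omega(X,Y),\]
so that $\omega(X,Y)=iX\cdot Y$. The standard basis is $e_1,\dots,e_n$, and $\C\subset\C^2\subset\C^n$ are the first coordinate subspaces. Regions are compact, possibly disconnected, and bounded by finitely many regular smooth arcs. A surface is a piecewise smooth map of a compact $2$-manifold. It need not be connected, orientable or immersed, and its area is counted with multiplicity. It is isotropic if it pulls $\omega$ back to zero, and it \emph{spans} $D$ if its boundary parametrizes $\partial D$. (The proofs work equally well for piecewise smooth chains mod $2$.)

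\subsection{A linear map from $\C$ to $P$}
Let $\sigma(z_1,\dots,z_n)=(\bar z_2,\bar z_1,\bar z_3,\dots,\bar z_n)$. For $c,d\ge0$ with $c^2+d^2=1$ put
\[LX=cX+d\,\sigma X.\]
Since $\sigma$ is an involution and $\langle\sigma X,\sigma Y\rangle=\overline{\langle X,Y\rangle}$, we have
\begin{equation}\label{L}
\omega(LX,LY)=(c^2-d^2)\,\omega(X,Y),\qquad LX\cdot LY=X\cdot Y+2cd\,X\cdot\sigma Y.
\end{equation}
So $L$ takes isotropic surfaces to isotropic surfaces, and it is isometric on $\C$.

Given $P$, which we translate to pass through $0$, pick an orthonormal basis $X,Y$ of $P$ and choose $c,d$ with $c^2-d^2=\omega(X,Y)$. The pairs $X,Y$ and $Le_1,L(ie_1)$ have the same Hermitian products, so a unitary map takes one to the other. Hence we may assume that $P=L(\C)$. If $P$ is not complex, then $|\omega(X,Y)|<1$ and so $cd\ne0$.

\subsection{Filling a planar loop}
For curves $\alpha,\beta$ in $\C$ consider
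\begin{equation}\label{hom}
G(t,s)=(\alpha(t)\cos s,\ \beta(t)\sin s)\in\C^2,\qquad 0\le s\le\pi/2.
\end{equation}
Since $\omega(G_t,G_s)=(\omega(\alpha,\alpha')-\omega(\beta,\beta'))\sin s\cos s$, this surface is isotropic whenever $\omega(\alpha,\alpha')=\omega(\beta,\beta')$.

\begin{lem}\label{fill}
A piecewise smooth loop $\gamma$ of length $\ell$ in $P$ bounds an isotropic surface of area at most $C\ell^2$, where $C$ is an absolute constant.
\end{lem}
\noindent{\bf Proof:} Using $L$, whose norm is at most $\sqrt2$, we reduce to $P=\C$. Translate and scale so that $\gamma$ starts at $0$ and $\ell=1$. Its signed area $A=\frac12\oint\omega(\gamma,\gamma')$ satisfies $|A|\le\frac12$. Let $\alpha$ be $\gamma$ followed by two laps of a circle through $0$ of signed area $-A/2$ (omitted if $A=0$), parametrized by arc length. Then $\alpha$ has bounded length and zero signed area. Therefore
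\[\beta(t)=1+i\int_0^t\omega(\alpha,\alpha')\]
is a closed curve, and $\omega(\beta,\beta')=\omega(\alpha,\alpha')$. So (\ref{hom}) is an isotropic cylinder from $(\alpha,0)$ to $(0,\beta)$. Its area is bounded by an absolute constant, because $\alpha,\alpha',\beta,\beta'$ are. The loop $\beta$ lies on a real line, and contracting it within that line caps the cylinder with a disk of zero area. Finally, glue the two laps of the circle to each other. The remaining boundary is $\gamma$. Q.E.D.

\subsection{Proportionality to area}
Fix a unit square $Q\subset P$ and set $\lambda_P^n=I(Q)$. This number is finite by Lemma \ref{fill}.

\begin{prop}\label{prop}
$I(D)=\lambda_P^n\Area(D)$ for every region $D\subset P$.
\end{prop}
\noindent{\bf Proof:} By translation and scaling, this holds for squares parallel to $Q$. Also $I$ is subadditive when a region is cut into pieces, since surfaces spanning the pieces can be glued along the cuts.

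Cut $D$ by a grid of mesh $\epsilon$, parallel to $Q$ and in general position with respect to $\partial D$. As $\partial D$ is a finite union of Lipschitz graphs, it meets $O(1/\epsilon)$ cells, and the part of $D$ in each of them has perimeter $O(\epsilon)$. By Lemma \ref{fill} these parts can be spanned with total area $O(\epsilon)$. All other parts are squares, so letting $\epsilon\to0$ gives $I(D)\le\lambda_P^n\Area(D)$.

Now let $R$ be a square parallel to $Q$ with $D$ in its interior, and let $D'$ be the closure of $R\setminus D$. Applying the inequality just proved to $D'$, we get
\[I(D)\ge I(R)-I(D')\ge\lambda_P^n(\Area(R)-\Area(D'))=\lambda_P^n\Area(D).\]
Q.E.D.

\section{The M\"obius band and the upper bound}\label{upper}
\subsection{The band bounded by a complex circle}
Take $\alpha=e^{it}$ and $\beta=e^{2it}/\sqrt2$ in (\ref{hom}). Then $\omega(\alpha,\alpha')=\omega(\beta,\beta')=1$, so
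\[F(t,s)=\Big(e^{it}\cos s,\ \frac{e^{2it}}{\sqrt2}\sin s\Big)\]
is isotropic. On $(\mathbb{R}/2\pi\mathbb{Z})\times[0,\pi]$ this map is invariant under the free involution $(t,s)\mapsto(t+\pi,\pi-s)$. It therefore defines a smooth map of the quotient M\"obius band, with fundamental domain $0\le s\le\pi/2$. Its boundary is the unit circle of $\C$.

\begin{prop}\label{band}
The band $F$ is embedded and has area $\frac{3\pi^2}{2\sqrt2}$. Its area is stationary under all isotropic deformations in $\C^n$ that fix the boundary. In particular $F$ is Hamiltonian stationary.
\end{prop}
\noindent{\bf Proof:} For $s<\pi/2$ the first coordinate of $F$ is nonzero and determines $(t,s)$. For $s=\pi/2$ it vanishes, and the second coordinate determines $t$ mod $\pi$. So $F$ is injective on the band. The induced metric is $(1+\sin^2s)(dt^2+\frac12ds^2)$, so $F$ is an embedding and
\[\Area(F)=2\pi\int_0^{\pi/2}\frac{1+\sin^2s}{\sqrt2}\,ds=\frac{3\pi^2}{2\sqrt2}.\]

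Both coordinates of $F$ satisfy
\[F_{tt}+2F_{ss}=3iF_t.\]
The left side is $1+\sin^2s$ times the Laplacian of $F$ in the induced metric, and this Laplacian is the mean curvature vector $H$. For a deformation whose velocity $V$ vanishes on the boundary, the first variation of area is thus
\[-\int H\cdot V\,dA=-\frac3{\sqrt2}\int_0^{\pi/2}\Big(\int_0^{2\pi}\omega(F_t,V)\,dt\Big)ds.\]
If the deformation is isotropic, differentiating $\omega(F_t,F_s)=0$ along it gives $\partial_s\,\omega(F_t,V)=\partial_t\,\omega(F_s,V)$. Hence the inner integral is independent of $s$. It vanishes at $s=0$, so the first variation is zero. Q.E.D.

\subsection{Transfer to an arbitrary plane}
\begin{prop}\label{transfer}
For every plane $P$ we have $\lambda_P^n\le\lambda_\C^n$. If $P$ is not complex, then $\lambda_P^n<\frac{3\pi}{2\sqrt2}$.
\end{prop}
\noindent{\bf Proof:} Let $S$ be an isotropic surface spanning the unit disk of $\C$. Then so is $iS$, and therefore $L(S)$ and $L(iS)$ are isotropic surfaces spanning the unit disk of $P$. Since $L(iX)=i(cX-d\,\sigma X)$, the parallelogram law gives $|LX|^2+|L(iX)|^2=2|X|^2$. So for an orthonormal basis $u,v$ of a tangent plane of $S$,
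\begin{equation}\label{jac}
|Lu\wedge Lv|+|L(iu)\wedge L(iv)|\le\frac{|Lu|^2+|Lv|^2}2+\frac{|L(iu)|^2+|L(iv)|^2}2=2.
\end{equation}
Integrating over $S$ and using Proposition \ref{prop}, we obtain
\[2\pi\lambda_P^n\le\Area(L(S))+\Area(L(iS))\le2\Area(S).\]
Taking the infimum over $S$ proves the first claim.

Now take $S=F$. Its tangent plane at $(t,s)=(\pi/2,0)$ is spanned by $e_1,e_2$, and $Le_1\cdot Le_2=2cd$ by (\ref{L}). If $P$ is not complex this is nonzero, so (\ref{jac}) is strict at and near that point. Hence $\pi\lambda_P^n<\Area(F)$. Q.E.D.

\section{The lower bounds and the main theorem}\label{lower}
\subsection{Projections to complex lines}
Let $S$ be an isotropic surface spanning a region $D\subset\C$. Points where $S$ has rank less than $2$ contribute to none of the integrals below. At any other point let $u,v$ be an orthonormal basis of the tangent plane. Since $\omega(u,v)=0$, these vectors are orthonormal for the Hermitian product as well.

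For a unit vector $p\in\C^n$ let $f_p(X)=\langle p,X\rangle$. The absolute Jacobian of $f_p$ along $S$ is
\begin{equation}\label{J}
J_p=|\im(a\bar b)|,\qquad\text{where } a=\langle u,p\rangle,\quad b=\langle v,p\rangle.
\end{equation}

\begin{lem}\label{proj}
$\int_SJ_p\,dA\ge|p_1|^2\Area(D)$.
\end{lem}
\noindent{\bf Proof:} We may assume $p_1\ne0$. On $\C$ the map $f_p$ is multiplication by $\bar p_1$, so $f_p(D)$ is a region of area $|p_1|^2\Area(D)$. Its boundary has odd winding number about each interior point $y$, and so does not bound mod $2$ in $\C\setminus\{y\}$. Thus $f_p(S)$ contains every such $y$, and the area formula gives the claim. Q.E.D.

\subsection{The bounds $2$ and $3$}
\begin{prop}\label{low}
$\Area(S)\ge2\Area(D)$. If $n=2$, then $\Area(S)\ge3\Area(D)$.
\end{prop}
\noindent{\bf Proof:} By Bessel's inequality, $J_p\le\frac12(|a|^2+|b|^2)\le\frac12$. Lemma \ref{proj} with $p=e_1$ gives the first claim.

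Let $n=2$. Then $(a,b)$ are the coordinates of $p$ in the unitary basis $u,v$. A unit vector $q$ with $\langle p,q\rangle=0$ has coordinates $(-\bar b,\bar a)$ up to a phase, so $J_q=J_p$ by (\ref{J}). Also $|q_1|^2=1-|p_1|^2$. Applying Lemma \ref{proj} to both $p$ and $q$, we get
\begin{equation}\label{max}
\int_SJ_p\,dA\ge\max(|p_1|^2,\,1-|p_1|^2)\Area(D).
\end{equation}

We average this over $p\in S^3$. In the coordinates $p=(\sqrt x\,e^{i\phi},\sqrt{1-x}\,e^{i\psi})$ the volume element of $S^3$ is $\frac12\,dx\,d\phi\,d\psi$. So $|p_1|^2$ is uniformly distributed on $[0,1]$, and by unitary invariance so is $|(a+ib)/\sqrt2|^2=\frac12+\im(a\bar b)$. By Fubini's theorem the average of (\ref{max}) reads
\[\Area(S)\int_0^1\big|x-\tfrac12\big|\,dx\ \ge\ \Area(D)\int_0^1\max(x,1-x)\,dx.\]
The two integrals equal $\frac14$ and $\frac34$. Q.E.D.

\subsection{Proof of Theorem \ref{main}}
Parts (a), (b) and (c) are contained in Propositions \ref{prop}, \ref{band} and \ref{transfer}. Part (d) follows from Proposition \ref{low} by taking the infimum over $S$. Q.E.D.

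\medskip
\noindent{\bf Remark:} Goldstein asks whether $\lambda_\C^n$ equals $\Lambda=\frac{3\pi}{2\sqrt2}$. A negative answer follows from \cite[Corollary 1]{Gol}, which was not used above. By that corollary, the boundary of a compact surface $\Sigma\subset\C^n$ bounds an isotropic surface of area at most $\Lambda\Area(\Sigma)+\delta$, for any $\delta>0$. Remove the collar $s<\epsilon$ from $F$, leaving area at most $\pi\Lambda-\sqrt2\,\pi\epsilon$. Join $F(t,\epsilon)$ to $(2e^{it},0)$ by a segment for each $t$. These segments form a graph $\Sigma$ of slope $O(\epsilon)$ over $\{\cos\epsilon\le|z|\le2\}$, so $\Area(\Sigma)=3\pi+O(\epsilon^2)$. Replacing $\Sigma$ by isotropic surfaces, we span the disk of radius $2$ and find
\[4\pi\lambda_\C^n\le4\pi\Lambda-\sqrt2\,\pi\epsilon+O(\epsilon^2).\]
Taking $\epsilon$ small gives $\lambda_\C^n<\Lambda$.

\end{document}
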